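\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathrm{d}}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Extreme first passage times of tracers in a rough turbulent flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Particles carried by the same turbulent flow are strongly correlated, so the theory of fastest first passage times (FPTs) of independent searchers does not apply to them. We study the fastest FPT among $N\gg1$ tracers in the incompressible Kraichnan model with roughness exponent $\xi$, in any dimension $d\ge2$. Each tracer on its own is a Brownian motion. Nevertheless, for $\xi<1$ we prove that the first arrival time at a target at distance $L$ is asymptotic to a constant times $L^{2-\xi}/(\ln N)^{1-\xi}$, where the constant does not depend on the integral scale of the flow. This law follows from a non-Gaussian analogue of Varadhan's short time formula, which we establish for a typical realization of the flow. For $\xi>1$, which includes the Kolmogorov value $4/3$, we prove that the fastest FPT has a strictly positive limit.
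\end{abstract}

\maketitle

\section{Introduction}

Pollutants, odorants, and reactive chemicals are often delivered to their destinations by turbulent flows \cite{fgv}. The time that one tracer needs to reach a given region is a first passage time (FPT), and its distribution has been studied in simulations of turbulence \cite{verma}. A source rarely emits just one particle, however, and detection may need only a few. This raises the question: If $N$ tracers are released together into a turbulent flow, when does the first one reach a target?

For independent diffusing particles the answer is known. Let $T_{k,N}$ be the $k$th smallest of their $N$ FPTs. If the diffusivity is $D$ and the target is at distance $L$, then \cite{weiss,lawley}
\begin{align}\label{classical}
T_{k,N}\sim\frac{L^{2}}{4D\ln N}\quad\text{as }N\to\infty.
\end{align}
Here $\sim$ indicates that the ratio of the two sides tends to one, in probability if it is random. Behind \eqref{classical} is Varadhan's formula \cite{varadhan}, by which one particle arrives within a short time $t$ with probability $\exp[-(1+o(1))L^{2}/(4Dt)]$.

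Tracers in a flow are not independent, since they all feel the same velocity field. The effect of a shared random environment on extreme particles has received much attention for environments with short range correlations \cite{bc,ldt,bld,hcc,hdcc}. A turbulent velocity field is instead rough and correlated across many scales. Even in Kraichnan's model \cite{kraichnan}, the standard idealization of turbulent transport, the sharp results on dispersion concern pairs of tracers \cite{bgk,dgp}. To our knowledge, not even the order of magnitude of $T_{1,N}$ has been determined.

In this paper, we answer the question for the incompressible Kraichnan model with any roughness exponent $\xi\in(0,2)$ other than the borderline value $\xi=1$. Velocity differences across a small distance $r$ in this model have variance proportional to $D_{1}r^{\xi}$. If $\xi<1$, we prove that
\begin{align}\label{summary}
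T_{k,N}\sim\frac{c_{*}L^{2-\xi}}{D_{1}(\ln N)^{1-\xi}}\quad\text{as }N\to\infty,
\end{align}
where $c_{*}\in(0,\infty)$ depends only on $\xi$ and the dimension. Both exponents in \eqref{classical} change, and the diffusivity of a single tracer drops out. If $\xi>1$, we prove that $T_{1,N}$ does not tend to zero at all.

\section{Main theorem}

Fix $d\ge2$, $\xi\in(0,2)$, an amplitude $D_{1}>0$, and an integral scale $1/m\in(0,\infty)$. The Kraichnan velocity is the time derivative of the centered Gaussian vector field $W$ with covariance $\E[W(t,x)W(s,y)^{\top}]=\min\{t,s\}\Sigma(x-y)$, where
\begin{align}\label{cov}
\Sigma(x):=D_{1}\int_{\R^{d}}\frac{e^{\mathrm{i}k\cdot x}\,\Pi(k)}{(m^{2}+|k|^{2})^{(d+\xi)/2}}\,\dd k,
\qquad \Pi(k):=I-\frac{kk^{\top}}{|k|^{2}}.
\end{align}
Tracers obey $\dd X=W(\dd t,X)$. Each one is a Brownian motion whose diffusivity $D$ is given by $\Sigma(0)=2DI$, and $D$ is proportional to $D_{1}m^{-\xi}$.

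Because $W$ is not Lipschitz, tracers that start at the same point separate, even without molecular diffusion \cite{bgk}. Le Jan and Raimond \cite{ljr02,ljr04} constructed the random Markov kernels $K_{s,t}(x,\dd y)$ that describe this motion in a given realization of $W$. We use the following properties of their construction.
\begin{itemize}
\item[(K1)] The kernel $K_{s,t}$ is a function of the increments of $W$ during $[s,t]$, and $K_{s,u}=K_{s,t}K_{t,u}$ for $s\le t\le u$. The construction commutes with translations, rotations, and rescalings.
\item[(K2)] Given $W$, a \emph{tracer} is a continuous Markov process with transition kernels $K_{s,t}$, and distinct tracers are independent. After averaging over $W$, any finite collection of tracers is a Feller process and a martingale, with $\dd\langle X_{i},X_{j}\rangle=\Sigma(X_{i}-X_{j})\,\dd t$.
\item[(K3)] The kernels are the limit of vanishing molecular diffusion. Namely, replace $W$ by $\sqrt{1-\kappa}\,W$ and give each tracer an independent noise of diffusivity $\kappa D$. The resulting kernels satisfy $K^{\kappa}_{s,t}g\to K_{s,t}g$ in $L^{2}(\dd x\otimes\P)$ as $\kappa\to0$, for each $g\in L^{2}(\R^{d})$.
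\end{itemize}
Property (K3) holds because this replacement multiplies the $n$th term of the Wiener chaos expansion in Theorem~3.2 of Ref.~\cite{ljr02} by $(1-\kappa)^{n/2}$.

A \emph{target} is a nonempty set $\Omega\subset\R^{d}$ that equals the closure of its interior and does not contain the origin. Let $L>0$ be its distance from the origin. For a tracer $X$ released at the origin, let $\tau:=\inf\{t>0:X(t)\in\Omega\}$. Since all the tracers share one flow, what we need is the short time distribution of $\tau$ conditional on $W$.

\begin{theorem}\label{main}
Let $\xi\in(0,1)$. There is a constant $c_{*}=c_{*}(d,\xi)\in(0,\infty)$ such that, for every $D_{1}>0$, every $m>0$, and every target $\Omega$,
\begin{align}\label{quenched}
\lim_{t\to0+}t^{1/(1-\xi)}\ln\P(\tau\le t\,|\,W)
=\lim_{t\to0+}t^{1/(1-\xi)}\ln K_{0,t}(0,\Omega)
=-\Big(\frac{c_{*}L^{2-\xi}}{D_{1}}\Big)^{1/(1-\xi)},
\end{align}
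where the limits are in probability.
\end{theorem}

The exponents have a simple heuristic explanation. Dye placed at a point spreads over a distance $r$ in the turnover time $r^{2-\xi}/D_{1}$. A tracer can therefore gain a distance of order $r$ per turnover, at the cost of a constant factor in probability each time. Its speed is then $D_{1}r^{\xi-1}$. If $\xi<1$, this equals $L/t$ for a small scale $r$, and the trip takes $L/r=(L^{2-\xi}/(D_{1}t))^{1/(1-\xi)}$ turnovers.

The proof treats the free energy $\ln\int e^{\lambda v\cdot y}K_{0,t}(0,\dd y)$, where $v$ is a unit vector and $\lambda$ is of order $1/r$. In units of $r$, both the duration and the integral scale diverge as $t\to0+$, so every estimate must be uniform in $m$. The mean free energy is superadditive in time, which gives a lower bound. For the upper bound, we follow the tracers relative to a reference tracer and prove a doubling inequality for fractional moments. Its errors are summable when $\xi<1$. This bound allows the most favorable starting point in a large ball, whereas the lower bound uses a fixed starting point. We close the gap by showing that dye can be steered to a positive fraction of the ball at small cost. Appendices~\ref{pairs} and \ref{provemain} contain the details.

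\section{Applications and limits of Theorem~\ref{main}}

Release tracers $X_{1},X_{2},\dots$ at the origin at time zero, and let $T_{k,N}$ be the $k$th smallest of the FPTs of $X_{1},\dots,X_{N}$ to a target $\Omega$.

\subsection{The fastest tracers}

Lawley \cite{lawley} showed that the short time law of one FPT, known only on a logarithmic scale, fixes the leading behavior of the fastest of many independent FPTs. We apply that principle conditionally on $W$.

\begin{theorem}\label{fastest}
Let $\xi\in(0,1)$ and $k\ge1$, and let $t_{N}$ denote the right-hand side of \eqref{summary}. Then $T_{k,N}/t_{N}\to1$ in probability as $N\to\infty$. If $\R^{d}\backslash\Omega$ is bounded, then also $\E[(T_{k,N})^{q}]\sim t_{N}^{q}$ for every $q>0$.
\end{theorem}

To prove the first assertion, fix $u>0$. Given $W$, the number of arrivals by time $ut_{N}$ is binomial. By \eqref{quenched}, its mean is
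\begin{align}\label{binomial}
N\,\P(\tau\le ut_{N}\,|\,W)=N^{1-u^{-1/(1-\xi)}+o(1)},
\end{align}
where the error tends to zero in probability. This mean vanishes if $u<1$ and diverges if $u>1$, as required. The moments need a bound on unfavorable flows, which is given in Appendix~\ref{moments}.

\subsection{The shape of the cloud}

Theorem~\ref{main} also locates the whole cloud. Let $\xi<1$, fix $u>0$, and set $t=u/(\ln N)^{1-\xi}$. Then $\{X_{1}(t),\dots,X_{N}(t)\}$ converges in probability, in the Hausdorff distance, to the closed ball about the origin of radius
\begin{align*}
(D_{1}u/c_{*})^{1/(2-\xi)}.
\end{align*}
Indeed, repeat \eqref{binomial} with $K_{0,t}(0,\Omega)$ in place of $\P(\tau\le t\,|\,W)$. With probability tending to one, a target closer than this radius contains a tracer and a target farther away contains none. It remains to apply this to finitely many small balls and to the exterior of a slightly larger ball.

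\subsection{Smoother flows}

If $\xi>1$, then the heuristic speed $D_{1}r^{\xi-1}$ vanishes at small scales. The following theorem, proven in Appendix~\ref{finite}, shows that the behavior is then entirely different.

\begin{theorem}\label{smooth}
Let $\xi\in(1,2)$. Almost surely, there is a finite $\Theta$ such that
\begin{align*}
\sup_{i\ge1}|X_{i}(t)|\le\Theta\,t^{1/3}\quad\text{for all }t\in[0,1].
\end{align*}
In particular, $\lim_{N\to\infty}T_{1,N}\ge\min\{1,(L/\Theta)^{3}\}>0$ almost surely.
\end{theorem}

Given $W$, the points $X_{i}(t)$ are independent samples from $K_{0,t}(0,\cdot)$. Hence this measure almost surely has compact support for each $t\le1$, although its average over $W$ is Gaussian.

\section{Discussion}

We have shown that a rough flow changes the leading order of extreme FPTs. Additional tracers shorten the search by the factor $(\ln N)^{1-\xi}$ if $\xi<1$, and their benefit saturates if $\xi>1$. Averaging over the flow hides both effects, because $\P(\tau\le t)$ obeys Varadhan's Gaussian formula for every $\xi$. Our results show that this average is dominated by rare flows, and releasing more tracers does not resample the flow.

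Formula \eqref{classical} goes back to Weiss, Shuler, and Lindenberg \cite{weiss}, and it was proven for general diffusions in Ref.~\cite{lawley}. Barraquand and Corwin \cite{bc} found the extreme displacements in a solvable one-dimensional environment, and the corresponding FPTs were analyzed in Refs.~\cite{ldt,hcc,hdcc}. For distant targets, those short range models are predicted to retain \eqref{classical} to leading order, with the environment appearing in the fluctuations. Brownian searchers with a constant correlation coefficient were recently studied in Ref.~\cite{satter}. In our setting the correlation depends on the separation through a power law, and this is what alters the exponents.

For the Kraichnan model, the closest results are those of Drivas, Galeati, and Pappalettera \cite{dgp}. They proved Richardson's law for the variance of $K_{0,t}(0,\cdot)$ and an $L^{2}$ bound on its density. Both are statements about two tracers. A union bound based on pair separations gives only $T_{1,N}\gtrsim1/\ln N$, which by our theorems is never the correct order for $\xi\ne1$. Theorem~\ref{smooth} has relatives in the linear expansion of smooth stochastic flows \cite{css} and in the finite speed of certain one-dimensional sticky flows \cite{sss}.

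Three questions remain. We characterize $c_{*}$ through a limiting free energy, see \eqref{cstar}, but we have no closed formula for it. We do not treat $\xi=1$. Finally, we take the limit of vanishing molecular diffusivity before $N\to\infty$, and it would be interesting to describe the joint limit.

\appendix

\section{Separations between tracers\label{pairs}}

In the appendices, we choose the unit of time so that $D_{1}=1$. Positive constants $c$ and $C$ may change from line to line. Unless stated otherwise, they depend only on $d$ and $\xi$, and in particular \emph{not on $m$}. We write $B_{R}$ for the ball of radius $R$ about the origin and $|S|$ for the volume of a set $S$. By \eqref{cov} and (K1), for any $\lambda>0$ the rescaling
\begin{align}\label{scaling}
X(t)\mapsto\lambda X(\lambda^{\xi-2}t)
\end{align}
turns the model with parameter $m$ into the model with parameter $m/\lambda$.

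We first recall the description of separations by a Dirichlet form, which is standard \cite{eyink,hakulinen}. Given tracers $X_{0},\dots,X_{n}$, the vector with entries $y_{j}=X_{j}-X_{0}$ is a Markov process. Its semigroup on $L^{2}(\R^{nd})$ is symmetric and corresponds to the closure of
\begin{align}\label{form}
\mathcal{E}_{m}(g):=\frac12\iint\Big|\Pi(k)\sum_{j=1}^{n}(e^{\mathrm{i}k\cdot y_{j}}-1)\nabla_{j}g(y)\Big|^{2}\frac{\dd k\,\dd y}{(m^{2}+|k|^{2})^{(d+\xi)/2}},
\qquad g\in C_{c}^{\infty}(\R^{nd}).
\end{align}
Indeed, for $\kappa>0$ the separations form a uniformly elliptic diffusion with H\"older coefficients. By incompressibility its generator is in divergence form, with Dirichlet form $(1-\kappa)\mathcal{E}_{m}+\kappa\mathcal{E}'$, where $\mathcal{E}'$ has constant coefficients. After division by $1-\kappa$, these forms decrease to the closable form $\mathcal{E}_{m}$. The claim follows from (K3) and the monotone convergence theorem for forms \cite{simon}. That theorem gives strong convergence of the semigroups when closed nonnegative forms decrease to a closable form, and also when they increase to a densely defined form.

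Let $X^{z}$ denote a tracer released at $z$ at time zero, and set
\begin{align*}
\Delta_{z}(t):=X^{z}(t)-z-X^{0}(t).
\end{align*}
The two tracers in this definition are understood to be distinct even if $z=0$. The next lemma collects pair estimates of a familiar type \cite{hakulinen,rowan,dgp}. We include the proof because we need uniformity in $m$.

\begin{lemma}\label{pairlemma}
For all $z\in\R^{d}$ and $r,t>0$,
\begin{align}
\P(|\Delta_{z}(t)|\ge r)&\le C\exp\Big(-\frac{cr^{2}}{t(|z|+r)^{\xi}}\Big),\label{tail}\\
\E|\Delta_{z}(t)|^{2}&\le C\big(t|z|^{\xi}+t^{2/(2-\xi)}\big).\label{second}
\end{align}
If $\xi<1$ and $s>0$, then
\begin{align}\label{expmom}
\E e^{s|\Delta_{z}(t)|}\le C\exp\big(Cs^{2}t|z|^{\xi}+C(s^{2-\xi}t)^{1/(1-\xi)}\big).
\end{align}
If $r=t^{1/(2-\xi)}\le1/m$ and $0<\eps\le r$, then
\begin{align}\label{smallball}
\P(|z+\Delta_{z}(t)|<\eps)\le C(\eps/r)^{d}\exp(-c|z/r|^{2-\xi}).
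\end{align}
\end{lemma}

\begin{proof}
Let $Q(x):=\Sigma(0)-\Sigma(x)$. From \eqref{cov}, we have $|Q(x)|\le C|x|^{\xi}$ for all $m$, and $Q(x)\ge c\min\{|x|,1\}^{\xi}I$ if $m\le1$. The separation $Y=z+\Delta_{z}$ is a martingale with $\dd\langle Y\rangle=2Q(Y)\,\dd t$. Until $|\Delta_{z}|$ reaches $r$, this rate is at most $C(|z|+r)^{\xi}$. The exponential martingale inequality gives \eqref{tail}, and integration gives \eqref{second}. Next,
\begin{align*}
\E e^{s|\Delta_{z}(t)|}\le1+\sup_{r>0}e^{2sr}\,\P(|\Delta_{z}(t)|\ge r).
\end{align*}
Maximizing separately over $r\le|z|$ and $r>|z|$ gives \eqref{expmom}.

For \eqref{smallball}, we may assume by \eqref{scaling} that $r=t=1$ and $m\le1$. For a pair, $\mathcal{E}_{m}(g)=\int\nabla g\cdot Q\nabla g$. Fix $p$ with $2d/(d+2)<p<2d/(d+\xi)$. H\"older's inequality gives $\|\nabla g\|_{L^{p}(B_{1})}^{2}\le C\mathcal{E}_{m}(g)$. The Sobolev inequalities on $B_{1}$ and on its complement then give
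\begin{align*}
\|g\|_{L^{q}}^{2}\le C\big(\mathcal{E}_{m}(g)+\|g\|_{L^{2}}^{2}\big),\qquad q:=dp/(d-p)>2.
\end{align*}
Such an inequality bounds a symmetric Markov semigroup from $L^{1}$ to $L^{\infty}$ at each fixed time (Section~2.4 of Ref.~\cite{davies}). Thus $Y(1/2)$ has a density bounded by $C$, and by the Feller property this holds for every starting point.

Write $\P_{w}$ for the law of $Y$ started at $w$, and let $\phi(w):=\P_{w}(|Y(1/2)|<\eps)\le C\eps^{d}$. The probability in \eqref{smallball} equals $\E_{z}\phi(Y(1/2))$, which settles the case $|z|\le4$. If $|z|>4$, it is at most
\begin{align*}
C\eps^{d}\,\P_{z}\big(|Y(1/2)|\le|z|/2\big)+C\int_{|w|>|z|/2}\phi(w)\,\dd w.
\end{align*}
By symmetry of the semigroup, the integral equals $\int_{B_{\eps}}\P_{y}(|Y(1/2)|>|z|/2)\,\dd y$. Now apply \eqref{tail} to both terms.
\end{proof}

By \eqref{smallball} and rotation invariance, every unit vector $v$ satisfies
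\begin{align}\label{split}
\P(|v\cdot\Delta_{0}(1)|\ge c)\ge c\quad\text{if }m\le1.
\end{align}

\section{Proof of Theorem~\ref{main}\label{provemain}}

Assume $\xi<1$ throughout this appendix. Fix a unit vector $v$. For a probability measure $\mu$ on $\R^{d}$, define
\begin{align*}
f_{s,t}(x):=\int e^{v\cdot(y-x)}K_{s,t}(x,\dd y),\qquad
F(t,\mu):=\ln\int f_{0,t}\,\dd\mu-v\cdot X^{0}(t),
\end{align*}
and let $F(t):=F(t,\delta_{0})$. Subtracting $v\cdot X^{0}(t)$ removes the common motion of the tracers, whose variance diverges as $m\to0$. We deduce Theorem~\ref{main} from the following statement.

\begin{prop}\label{free}
There is a constant $h=h(d,\xi)\in(0,\infty)$ such that $\E|F(t)/t-h|\to0$ as $m\to0$ and $t\to\infty$, at any relative rate.
\end{prop}

For $\lambda\ge0$, let
\begin{align*}
\Lambda(t,\lambda):=\E\ln\int e^{\lambda v\cdot y}K_{0,t}(0,\dd y),\qquad\Lambda(t):=\Lambda(t,1)=\E F(t).
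\end{align*}
By Jensen's inequality, $0\le\Lambda(t,\lambda)\le D\lambda^{2}t$. Let $\mu_{s}$ be the probability measure proportional to $e^{v\cdot x}K_{0,s}(0,\dd x)$. For $s<s'$, Jensen's inequality also gives
\begin{align}\label{jensen}
F(s')-F(s)\ge\int\big[\ln f_{s,s'}(x)-v\cdot(X^{0}(s')-X^{0}(s))\big]\mu_{s}(\dd x).
\end{align}
Given the past at time $s$, the right-hand side has mean $\Lambda(s'-s)\ge0$. The same argument applies with $\lambda v$ in place of $v$. Therefore $\ln\int e^{\lambda v\cdot y}K_{0,s}(0,\dd y)$ is a submartingale in $s$, and $\Lambda(\cdot,\lambda)$ is superadditive. In particular,
\begin{align*}
H(\lambda):=\lim_{t\to\infty}\frac{\Lambda(t,\lambda)}{t}=\sup_{t>0}\frac{\Lambda(t,\lambda)}{t}
\end{align*}
exists. It is convex and nonnegative, with $H(0)=0$. All these quantities depend on $m$.

\subsection{A doubling inequality}

We bound $H$ through fractional moments, in the manner of Comets and Vargas \cite{cv} for directed polymers. Because the flow is correlated at all scales, the order of the moment must decrease each time the duration doubles. For $\lambda,\eta>0$ and $\theta\in(0,1]$, define
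\begin{align*}
Z_{t,\lambda,\eta}(\mu)&:=\iint e^{\lambda|y-x-X^{0}(t)|-\eta|x|}K_{0,t}(x,\dd y)\,\mu(\dd x),\\
A(t,\lambda,\theta,\eta)&:=\sup_{\mu}\frac1\theta\ln\E\big[Z_{t,\lambda,\eta}(\mu)^{\theta}\big],
\end{align*}
where the supremum is over all probability measures on $\R^{d}$. The function $A$ is nondecreasing in $\lambda$ and $\theta$ and nonincreasing in $\eta$. Taking $\mu=\delta_{0}$ shows that $\Lambda(t,\lambda)\le A(t,\lambda,\theta,\eta)$. Set
\begin{align*}
\delta:=1-\xi,\qquad b:=\frac{1+\delta\xi}{2-\xi}\in(0,1),\qquad\sigma:=\frac{1}{1-2^{-\delta}}.
\end{align*}

\begin{lemma}\label{doubling}
Suppose $\theta\le1$, $2\sigma\eta\le\lambda$, and
\begin{align}\label{admissible}
\lambda^{2}\theta^{2-\xi}t\le\eta^{\xi}.
\end{align}
Then for every integer $j\ge0$,
\begin{align}\label{iterated}
A(2^{j}t,\lambda-\sigma\eta,2^{-bj}\theta,2^{-\delta j}\eta)\le2^{j}\big(A(t,\lambda,\theta,\eta)+C/\theta\big).
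\end{align}
Consequently,
\begin{align}\label{criterion}
H(\lambda-\sigma\eta)\le\frac{A(t,\lambda,\theta,\eta)}{t}+\frac{C}{\theta t}.
\end{align}
\end{lemma}

\begin{proof}
Write $A_{0}:=A(t,\lambda,\theta,\eta)$, $\theta':=2^{-b}\theta$, and $\eta':=2^{-\delta}\eta$. Assuming only $\theta\le1$, $\eta\le\lambda$, and \eqref{admissible}, we show that
\begin{align}\label{onestep}
A(2t,\lambda-\eta,\theta',\eta')\le2A_{0}+C/\theta.
\end{align}

Consider a path that visits $x,y,w$ at times $0,t,2t$. The triangle inequality gives
\begin{align*}
(\lambda-\eta)|w-x-X^{0}(2t)|-2\eta|x|
&\le\big[\lambda|y-x-X^{0}(t)|-\eta|x|\big]\\
&\quad+\big[\lambda|w-y-X^{0}(2t)+X^{0}(t)|-\eta|y-X^{0}(t)|\big].
\end{align*}
Weighting paths by the exponential of the first bracket produces a measure in the variable $y-X^{0}(t)$ of total mass $Z_{t,\lambda,\eta}(\mu)$. Given the past at time $t$, the subsequent flow seen from $X^{0}(t)$ is a fresh copy of the flow. The conditional mean of $Z_{2t,\lambda-\eta,2\eta}(\mu)^{\theta}$ is therefore at most $e^{\theta A_{0}}Z_{t,\lambda,\eta}(\mu)^{\theta}$. Hence
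\begin{align}\label{compose}
A(2t,\lambda-\eta,\theta,2\eta)\le2A_{0}.
\end{align}

We next weaken the penalty from $2\eta$ to $\eta'$. Partition $\R^{d}$ into cubes of side $1/(\theta\eta)$ with centers $z=n/(\theta\eta)$, $n\in\mathbb{Z}^{d}$. Let $\mu^{z}$ be the restriction of $\mu$ to the cube at $z$, and set
\begin{align*}
Z^{z}:=\iint e^{(\lambda-\eta)|y-x-X^{z}(2t)+z|-2\eta|x-z|}K_{0,2t}(x,\dd y)\,\mu^{z}(\dd x).
\end{align*}
By \eqref{compose} and translation invariance, $\E(Z^{z})^{\theta}\le e^{2\theta A_{0}}$. For $x$ in the cube at $z$, we have $-\eta'|x|\le-\eta'|z|-2\eta|x-z|+C/\theta$, and so
\begin{align*}
Z_{2t,\lambda-\eta,\eta'}(\mu)\le e^{C/\theta}\sum_{z}e^{-\eta'|z|+\lambda|\Delta_{z}(2t)|}Z^{z}.
\end{align*}
Raise this to the power $\theta'$, use the subadditivity of $x\mapsto x^{\theta'}$, and apply H\"older's inequality to each term. With $s:=\theta'\lambda/(1-2^{-b})$, the result is
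\begin{align}\label{boxsum}
\E\big[Z_{2t,\lambda-\eta,\eta'}(\mu)^{\theta'}\big]
\le Ce^{2\theta'A_{0}}\sum_{z}e^{-\theta'\eta'|z|}\big(\E e^{s|\Delta_{z}(2t)|}\big)^{1-2^{-b}}.
\end{align}
Here $\theta'\eta'|z|=2^{-b-\delta}|n|$. By \eqref{admissible}, we have $s^{2}t|z|^{\xi}\le C|n|^{\xi}$ and $s^{2-\xi}t\le C(\eta/\lambda)^{\xi}\le C$. Thus \eqref{expmom} bounds the sum in \eqref{boxsum} by $C\sum_{n}e^{-c|n|+C|n|^{\xi}}\le C$. This proves \eqref{onestep}.

Since $b(2-\xi)=1+\delta\xi$, the new parameters again satisfy \eqref{admissible}. The successive losses in $\lambda$ add up to at most $\sigma\eta\le\lambda/2$, so \eqref{onestep} can be iterated indefinitely. This gives \eqref{iterated}, because $\sum_{j}2^{(b-1)j}<\infty$. Dividing by $2^{j}t$ and letting $j\to\infty$ gives \eqref{criterion}.
\end{proof}

As a first use of the lemma, take $\lambda=4$, $\eta=2/\sigma$, and $\theta=1$, and let $t\le1$ be a fixed power of two satisfying \eqref{admissible}. By \eqref{expmom},
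\begin{align*}
A(t,4,1,\eta)=\sup_{x}\ln\E e^{4|\Delta_{x}(t)|-\eta|x|}\le C.
\end{align*}
Hence $H(2)\le C$, and by convexity,
\begin{align}\label{lipschitz}
H(1)\le H(\lambda)+C(1-\lambda)\quad\text{for }\lambda\in[0,1].
\end{align}
Moreover, for each $\eps>0$, \eqref{iterated} gives
\begin{align}\label{apriori}
A(T,2,cT^{-b},\eps)\le CT
\end{align}
for all $m$ and all sufficiently large powers of two $T$. Only the threshold for $T$ depends on $\eps$.

\subsection{Concentration}

\begin{lemma}\label{concentration}
For $t,u\ge1$, there is a constant $C_{u}$ depending only on $u$, $d$, and $\xi$ such that
\begin{align*}
\E\Big|\frac{F(t)}{t}-\frac{\Lambda(u)}{u}\Big|\le\frac{\Lambda(t)}{t}-\frac{\Lambda(u)}{u}+C_{u}t^{-(1-\xi)/2}.
\end{align*}
\end{lemma}

\begin{proof}
Let $G(s):=\E\ln\int e^{2|y-X^{0}(s)|}K_{0,s}(0,\dd y)$. The distance between two tracers is a submartingale, so the argument for \eqref{jensen} shows that $G$ is nondecreasing. Thus \eqref{apriori} implies $G(s)\le C(1+s)$ for all $s$. By Jensen's inequality,
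\begin{align}\label{tilteddistance}
\E\int|x-X^{0}(s)|\,\mu_{s}(\dd x)\le\E\ln\int e^{|x-X^{0}(s)|}\mu_{s}(\dd x)\le G(s)-\Lambda(s)\le C(1+s).
\end{align}

Suppose $s'-s\le u$, and release an auxiliary tracer from $x$ at time $s$. Given the past, the integrand in \eqref{jensen} is then the sum of a copy of $F(s'-s)$ and a copy of $v\cdot\Delta_{z}(s'-s)$, where $z=x-X^{0}(s)$. We have $\E e^{\pm F(s'-s)}\le\E e^{|\Delta_{0}(s'-s)|}\le C_{u}$. Together with \eqref{second} and \eqref{tilteddistance}, this bounds the second moment of the right-hand side of \eqref{jensen} by $C_{u}(1+s)^{\xi}$.

Divide $[0,t]$ into $\lfloor t/u\rfloor$ intervals of length $u$ and one shorter interval, and sum \eqref{jensen}. We obtain $F(t)\ge\lfloor t/u\rfloor\Lambda(u)+M$, where $M$ is a sum of martingale differences with $\E M^{2}\le C_{u}t^{1+\xi}$. The negative part of $V:=F(t)-t\Lambda(u)/u$ therefore has mean at most $C_{u}t^{(1+\xi)/2}$. The lemma follows from $\E|V|=\E V+2\E V^{-}$.
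\end{proof}

\subsection{Steering}

\begin{lemma}\label{steering}
For every integer $R\ge C$ and every $m\le1/R$, there are a deterministic integer $s\in[1,CR]$ and a random set $S\subset B_{3R}$, determined by $W$ and $X^{0}$ up to time $s$, such that
\begin{align*}
\E|S|\ge cR^{d}\qquad\text{and}\qquad K_{0,s}(0,X^{0}(s)+\dd y)\ge e^{-CR}\,1_{S}(y)\,\dd y.
\end{align*}
\end{lemma}

\begin{proof}
Let $r:=R^{1/(2-\xi)}\le R$, and let $\zeta$ be uniform on $B_{R}$ and independent of everything else. We build a path $y_{0}=0,y_{1},y_{2},\dots$ that chases $X^{0}+\zeta$. Let $g_{n}:=y_{n}-X^{0}(n)-\zeta$. At time $n$, release two tracers from $y_{n}$, and let $y_{n+1}$ be the position at time $n+1$ of the one that moved farther in the direction $-g_{n}$. Given $W$ and $X^{0}$, the law of $y_{n}$ is at most $2^{n}K_{0,n}(0,\cdot)$.

Write $\E_{n}$ for expectation given $\zeta$ and the past at time $n$. By \eqref{split} and \eqref{second},
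\begin{align*}
\E_{n}[g_{n}\cdot(g_{n+1}-g_{n})]&=-\tfrac12|g_{n}|\,\E|v\cdot\Delta_{0}(1)|\le-c|g_{n}|,\\
\E_{n}|g_{n+1}-g_{n}|^{2}&\le C(R+|g_{n}|)^{\xi}.
\end{align*}
Let $V_{n}:=(|g_{n}|^{2}+r^{2})^{1/2}$. The Hessian of this function of $g_{n}$ is bounded by $1/r$, so
\begin{align}\label{drift}
\E V_{n+1}-\E V_{n}\le-c_{0}\,\P(|g_{n}|>r)+C_{0}(R+\E V_{n})^{\xi}/r,
\end{align}
with $c_{0},C_{0}$ depending only on $d$ and $\xi$. Fix an integer $M\ge6/c_{0}$. Since $\xi(2-\xi)<1$, we have $C_{0}(4R)^{\xi}/r\le1/M$ for large $R$. Starting from $V_{0}\le2R$, induction gives $\E V_{n}\le2R+n/M\le3R$ for $n\le MR$. Summing \eqref{drift} now gives $c_{0}\sum_{n<MR}\P(|g_{n}|>r)\le3R$. Hence we can fix $n<MR$ with $\P(|g_{n}|\le r)\ge1/2$.

Define the random measure
\begin{align*}
\nu(\cdot):=\P(y_{n}\in\cdot\,,\ |g_{n}|\le r\,|\,W,X^{0}).
\end{align*}
It is determined by the past at time $n$, its mean mass is at least $1/2$, and $\nu\le2^{n}K_{0,n}(0,\cdot)$. It is supported within distance $2R$ of $X^{0}(n)$. Since $\zeta$ is uniform, $\nu$ gives mass at most $(2r/R)^{d}$ to any ball of radius $r$.

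Let $s:=n+R$ and $\nu':=\nu K_{n,s}$. Integrating \eqref{smallball} against $\nu\otimes\nu$ and using the last bound, we find for $\eps\le r$ that
\begin{align*}
\E\iint1_{\{|y-y'|<\eps\}}\,\nu'(\dd y)\,\nu'(\dd y')\le C(\eps/R)^{d}.
\end{align*}
Mollify $\nu'$ at scale $\eps$ and let $\eps\to0$. Fatou's lemma and weak compactness in $L^{2}$ show that $\nu'$ almost surely has a density $\rho$, with $\E\int\rho^{2}\le CR^{-d}$. By \eqref{tail}, the mean mass of $\nu'$ outside $X^{0}(s)+B_{3R}$ is at most $Ce^{-cR^{1-\xi}}$. Thus, for large $R$, the set
\begin{align*}
S:=\{y\in B_{3R}:\rho(X^{0}(s)+y)\ge R^{-d-1}\}
\end{align*}
satisfies $\E\,\nu'(X^{0}(s)+S)\ge1/4$. The Cauchy--Schwarz inequality gives $1/16\le CR^{-d}\,\E|S|$. Finally, $K_{0,s}(0,\cdot)\ge2^{-n}\nu'$ and $2^{-n}R^{-d-1}\ge e^{-CR}$.
\end{proof}

\subsection{The limiting free energy}

\begin{proof}[Proof of Proposition~\ref{free}]
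Take any sequences $m_{i}\to0$ and $t_{i}\to\infty$, and evaluate all quantities at $m=m_{i}$. Since $0\le\Lambda(n)\le Cn$, we may pass to a subsequence along which $\Lambda(n)$ converges to some $\Lambda_{*}(n)$ for every integer $n\ge1$. By superadditivity,
\begin{align*}
h:=\lim_{n\to\infty}\Lambda_{*}(n)/n=\sup_{n}\Lambda_{*}(n)/n\le C.
\end{align*}
Applying Jensen's inequality to the average of $e^{v\cdot X}$ over two tracers gives $\Lambda(1)\ge\E\ln\cosh(v\cdot\Delta_{0}(1)/2)$. Hence $h>0$ by \eqref{split}. By Lemma~\ref{concentration},
\begin{align}\label{pointconc}
\lim_{n\to\infty}\limsup_{i\to\infty}\E|F(n)/n-h|=0.
\end{align}
In what follows, $T$ is a power of two, and $o(1)$ denotes a quantity that vanishes when we take first $\limsup_{i\to\infty}$ and then $T\to\infty$.

\emph{Step 1: Favorable starting points do not help.} We claim that for each $\eps>0$ there is a $\gamma\in(0,1)$ such that, with $R:=\lceil\gamma T\rceil$,
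\begin{align}\label{uniform}
\sup_{\mu:\,\mu(B_{R})=1}\P\big(F(T,\mu)>(h+4\eps)T\big)=o(1).
\end{align}
Write $f:=f_{0,T}$ and $J:=\ln\int_{B_{2R}}f\,\dd x-v\cdot X^{0}(T)$. We first bound $J$.

Take $s$ and $S$ from Lemma~\ref{steering}, and keep only the paths that pass through $X^{0}(s)+S$ at time $s$. By (K1), $F(s+T)$ stochastically dominates
\begin{align}\label{restart}
\ln\int_{S'+\zeta}f\,\dd x-v\cdot(X^{\zeta}(T)-\zeta)-CR.
\end{align}
Here $S'$ is a copy of $S$, the point $\zeta$ is uniform on $B_{5R}$, and $S'$, $\zeta$, and $(W,X^{0})$ are independent. The shift by $\zeta$ does not affect the law of \eqref{restart}, by translation invariance. The expression \eqref{restart} is at least $J+\ln\chi-|\Delta_{\zeta}(T)|-CR$, where
\begin{align*}
\chi:=\int_{(S'+\zeta)\cap B_{2R}}f\,\dd x\Big/\int_{B_{2R}}f\,\dd x\in[0,1].
\end{align*}
Every $x\in B_{2R}$ lies in $S'+\zeta$ with probability $\E|S|/|B_{5R}|\ge c$. Therefore $\E[\chi\,|\,W,X^{0}]\ge c$, and so $\P(\chi\ge c/2\,|\,W,X^{0})\ge c/2$. Also, $\P(|\Delta_{\zeta}(T)|>\eps T)=o(1)$ by \eqref{second}. Hence
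\begin{align*}
\tfrac{c}{2}\,\P\big(J>(h+3\eps)T\big)\le\P\big(F(s+T)>(h+2\eps)T-CR\big)+o(1).
\end{align*}
Since $s\le CR$, we can choose $\gamma$ so small that the threshold on the right exceeds $(h+\eps)(s+T)$ for large $T$. For each $T$, the integer $s$ takes only finitely many values as $i$ varies. Thus \eqref{pointconc} gives $\P(J>(h+3\eps)T)=o(1)$.

Now let $\mu(B_{R})=1$, and let $\zeta$ instead be uniform on $B_{R}$. Then $F(T,\mu)$ has the same law as
\begin{align*}
\ln\int f(x+\zeta)\,\mu(\dd x)-v\cdot X^{0}(T)-v\cdot\Delta_{\zeta}(T).
\end{align*}
Given $W$, the integral has mean at most $|B_{R}|^{-1}\int_{B_{2R}}f\,\dd x$. It therefore exceeds $\int_{B_{2R}}f\,\dd x$ with probability at most $|B_{R}|^{-1}$. This and the bound on $J$ prove \eqref{uniform}.

\emph{Step 2: The upper bound.} We show that
\begin{align}\label{upper}
\limsup_{i\to\infty}H(1)\le h.
\end{align}
Fix a small $\eps>0$, and let $Z:=Z_{T,1-\eps,\eps}(\mu)$ for an arbitrary probability measure $\mu$. All estimates in this step are uniform in $\mu$.

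The starting points $|x|>\ell T$ contribute at most $e^{-\eps\ell T/2}Z_{T,2,\eps/2}(\mu)$ to $Z$. By \eqref{apriori} and Markov's inequality, we can fix $\ell=\ell(\eps)$ so that this is at most one with probability $1-o(1)$. For the other starting points, choose a finite set of unit vectors $v$ such that $e^{(1-\eps)|y|}\le\sum_{v}e^{v\cdot y}$ for all $y$. Cover $B_{\ell T}$ by balls of radius $R$, whose number is bounded independently of $T$. A direction $v$ and a ball with center $z$ contribute at most $e^{|\Delta_{z}(T)|}$ times a copy of $e^{F(T,\mu')}$, for some probability measure $\mu'$ on $B_{R}$. By \eqref{uniform} and \eqref{second}, we conclude that
\begin{align*}
\P\big(Z>e^{(h+6\eps)T}\big)=o(1).
\end{align*}

Let $\theta:=1/(\eps T)$. For large $T$ we have $2\theta\le cT^{-b}$, so \eqref{apriori} gives $\E Z^{2\theta}\le e^{C/\eps}$. By the Cauchy--Schwarz inequality, $\E Z^{\theta}\le e^{(h+6\eps)/\eps}+o(1)$. That is,
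\begin{align*}
A(T,1-\eps,\theta,\eps)/T\le h+6\eps+o(1).
\end{align*}
Condition \eqref{admissible} holds for large $T$ because $\xi<1$. Hence \eqref{criterion} and \eqref{lipschitz} give $\limsup_{i}H(1)\le h+C\eps$, which proves \eqref{upper}.

Now apply Lemma~\ref{concentration} with $t=t_{i}$ and an integer $u$, and use $\Lambda(t_{i})/t_{i}\le H(1)$. Letting $i\to\infty$ and then $u\to\infty$ shows that $\E|F(t_{i})/t_{i}-h|\to0$ along our subsequence.

\emph{Step 3: The limit does not depend on the subsequence.} Let $\mu$ be uniform on $B_{1}$, and define
\begin{align*}
\Gamma_{m}(T):=\E\ln\iint e^{v\cdot y}K_{0,T}(x,\dd y)\,\mu(\dd x).
\end{align*}
This differs from $\E F(T,\mu)$ by at most one. Jensen's inequality gives $\E F(T,\mu)\ge\Lambda(T)$. By \eqref{apriori}, the positive part of $F(T,\mu)/T$ is uniformly integrable, so \eqref{uniform} gives $\E F(T,\mu)/T\le h+o(1)$. It thus suffices to prove that $\lim_{m\to0}\Gamma_{m}(T)$ exists for each $T$, since then
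\begin{align}\label{hformula}
h=\lim_{T\to\infty}\lim_{m\to0}\Gamma_{m}(T)/T.
\end{align}

Start tracers $X_{0},X_{1},\dots$ from independent samples of $\mu$, and let
\begin{align*}
Z_{n}:=\frac1n\sum_{j=1}^{n}e^{v\cdot(X_{j}(T)-X_{0}(T))},\qquad Z_{\infty}:=\E[Z_{1}\,|\,W,X_{0}].
\end{align*}
Since $\E X_{0}(T)=0$, we have $\Gamma_{m}(T)=\E\ln Z_{\infty}$. By \eqref{expmom} and Jensen's inequality, $\E|Z_{n}-Z_{\infty}|^{2}\le C_{T}/n$ and $\E Z_{n}^{-2}+\E Z_{\infty}^{-2}\le C_{T}$, where $C_{T}$ is independent of $m$. As $|\ln Z_{n}-\ln Z_{\infty}|\le|Z_{n}-Z_{\infty}|(Z_{n}^{-1}+Z_{\infty}^{-1})$, it follows that $\E\ln Z_{n}\to\Gamma_{m}(T)$ uniformly in $m$.

For fixed $n$, the closures of the forms \eqref{form} increase as $m$ decreases to zero, and their supremum is finite on $C_{c}^{\infty}$. Their semigroups therefore converge strongly in $L^{2}$. The initial separations have a density in $L^{2}$, and the separations at time $T$ have second moments bounded uniformly in $m$ by \eqref{second}. Hence the latter converge in law. Since $\ln Z_{n}$ is a continuous function of the separations with at most linear growth, $\E\ln Z_{n}$ converges as $m\to0$. So does $\Gamma_{m}(T)$.
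\end{proof}

\subsection{From the free energy to the FPT}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $m$, and let $a:=t^{-1/(1-\xi)}$. For $p\in\R^{d}$ and $s\le t$, define
\begin{align*}
\Phi_{s}(p):=\frac1a\ln\int e^{ap\cdot y}K_{0,s}(0,\dd y).
\end{align*}
For $p\ne0$, apply \eqref{scaling} with $\lambda=a|p|$. It shows that $a\Phi_{t}(p)-ap\cdot X^{0}(t)$ has the law of $F(a|p|^{2-\xi})$ in the model with parameter $m/(a|p|)$. Since $\E|X^{0}(t)|\to0$, Proposition~\ref{free} gives
\begin{align}\label{laplace}
\E\big|\Phi_{t}(p)-h|p|^{2-\xi}\big|\to0\quad\text{as }t\to0+.
\end{align}
The Legendre transform of $h|p|^{2-\xi}$ is $\mathcal{I}(|y|)$, where
\begin{align}\label{cstar}
\mathcal{I}(L):=(c_{*}L^{2-\xi})^{1/(1-\xi)},\qquad c_{*}:=\frac{(1-\xi)^{1-\xi}}{(2-\xi)^{2-\xi}\,h},
\end{align}
and $h$ is given by \eqref{hformula}.

We first prove the lower bound. Every sequence of times tending to zero has a subsequence along which, almost surely, $\Phi_{t}(p)\to h|p|^{2-\xi}$ for all rational $p$, and then for all $p$ by convexity. The limit is finite and differentiable on $\R^{d}$. Under these conditions, the G\"artner--Ellis theorem (Theorem~2.3.6 of Ref.~\cite{dz}) gives the large deviation lower bound for open sets. Along the subsequence, applying it to the interior of $\Omega$ yields
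\begin{align*}
\liminf a^{-1}\ln K_{0,t}(0,\Omega)\ge-\mathcal{I}(L)\quad\text{almost surely}.
\end{align*}
Thus the lower bound holds in probability as $t\to0+$.

Since $K_{0,t}(0,\Omega)\le\P(\tau\le t\,|\,W)$, it remains to bound the latter from above. Fix $\eps\in(0,L/2)$, and let $n:=\lceil a^{2}\rceil$ and $s_{j}:=jt/n$. Because $X$ is a Brownian motion, it oscillates by more than $\eps$ on some interval $[s_{j},s_{j+1}]$ with probability at most $e^{-a^{2}}$ for small $t$. By Markov's inequality, the conditional probability of this event given $W$ is at most $e^{-a^{2}/2}$, with probability tending to one. Outside this event, $\tau\le t$ implies that $v\cdot X(s_{j})\ge L-2\eps$ for some $j$ and some $v$ in a fixed finite set of unit vectors.

Fix $u>0$. For each such $v$, the process $\Phi_{s}(uv)$ is a submartingale in $s$. By Doob's inequality and \eqref{laplace},
\begin{align*}
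\P\Big(\max_{j}\Phi_{s_{j}}(uv)>hu^{2-\xi}+\eps\Big)\to0.
\end{align*}
Chebyshev's inequality, applied conditionally on $W$, now shows that with probability tending to one,
\begin{align*}
\P(\tau\le t\,|\,W)\le e^{-a^{2}/2}+C_{\eps,L}\,n\exp\big(-a[u(L-2\eps)-hu^{2-\xi}-\eps]\big).
\end{align*}
For the best $u$, the expression in square brackets equals $\mathcal{I}(L-2\eps)-\eps$. Letting $\eps\to0$ proves \eqref{quenched}.
\end{proof}

\section{Convergence of moments\label{moments}}

\begin{proof}[Proof of the second assertion of Theorem~\ref{fastest}]
Let $R_{0}$ exceed the diameter of $\R^{d}\backslash\Omega$. Apply Theorem~\ref{main} to the target $\{|y|\ge R_{0}\}$ and use translation invariance. We obtain a constant $u$ such that, with $s:=ut_{N}$ and $N$ large,
\begin{align*}
\P\big(K_{0,s}(x,\Omega)\ge N^{-1/2}\big)\ge3/4\quad\text{for every }x\notin\Omega.
\end{align*}

Let $S_{j}$ be the probability, given $W$, that a tracer is outside $\Omega$ at each of the times $0,s,\dots,js$. If $S_{j}>0$, let $\nu_{j}$ be the law of its position at time $js$ given $W$ and this event. Condition on the flow up to time $js$. The $\nu_{j}$-measure of the set
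\begin{align*}
\{x:K_{js,(j+1)s}(x,\Omega)\ge N^{-1/2}\}
\end{align*}
has mean at least $3/4$, so it is at least $1/2$ with probability at least $1/2$. In that case, $S_{j+1}^{N}\le e^{-\sqrt{N}/2}S_{j}^{N}$. Hence, for all large $N$ and all $j$,
\begin{align*}
\P(T_{1,N}>js)\le\E S_{j}^{N}\le(3/4)^{j}.
\end{align*}

Finally, form $k$ disjoint groups of $\lfloor N/k\rfloor$ tracers. Then $T_{k,N}$ is at most the largest of the $k$ first arrival times of these groups. Thus $T_{k,N}/t_{N}$ has an exponential tail, uniformly for large $N$, and its convergence in probability implies the convergence of its moments.
\end{proof}

\section{Proof of Theorem~\ref{smooth}\label{finite}}

We compare every tracer with a single countable family of auxiliary tracers. The induction over dyadic intervals is of the kind used by Davie \cite{davie} to control all solutions of a rough equation at once. Constants in this appendix may depend on $m$ and on the parameters $\beta,\eps$ below.

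\begin{proof}[Proof of Theorem~\ref{smooth}]
Since $\xi>1$, we can fix $\beta$ with $1<\beta<1/(2-\xi)$, and then $\eps\in(0,1)$ with $2(1+\eps)\le2^{\beta}$. Let $r_{j}:=2^{-\beta j}$. For each $j\ge1$, choose a set of at most $C^{j}$ points that comes within $r_{j+1}$ of every point of $B_{2^{j}}$. Release a tracer from each of these points at each multiple of $2^{-j}$ in $[0,1)$, and call these tracers the \emph{markers} of generation $j$. Write $X[I]$ for the increment of a path $X$ over an interval $I$.

Call level $j$ \emph{good} if the following holds for every dyadic interval $I\subset[0,1]$ of length $2^{-j}$ and all markers $P,P'$ of generation $j-1$ or $j$ that are present at the start of $I$. First, $|P[I]|\le2^{-j/3}$. Second, if $P$ and $P'$ are within $4r_{j}$ of each other at the start of $I$, then
\begin{align}\label{good}
|P[I]-P'[I]|\le\eps r_{j}.
\end{align}
By the Gaussian tail bound and \eqref{tail}, level $j$ fails to be good with probability at most
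\begin{align*}
C^{j}\exp(-c2^{j/3})+C^{j}\exp\big(-c2^{(1-\beta(2-\xi))j}\big).
\end{align*}
This is summable. Hence there is almost surely a finite $j_{0}$, determined by the markers alone, such that every level $j\ge j_{0}$ is good. We may take $j_{0}$ larger than any fixed constant.

Let $X$ be one of $X_{1},X_{2},\dots$, and let $t_{*}$ be the minimum of $1$ and the first time that $|X|=2^{j_{0}}$. For a dyadic interval $I\subset[0,t_{*}]$ of length $2^{-j}$ with $j\ge j_{0}$, let $P_{I}$ be a marker of generation $j$ released at the start of $I$ within $r_{j+1}$ of $X$. We claim that
\begin{align}\label{shadow}
|X[I]-P_{I}[I]|\le r_{j}.
\end{align}
The same Borel--Cantelli argument, applied to pairs consisting of $X$ and a marker, proves \eqref{shadow} for all $j$ beyond a threshold that depends on $X$.

We remove this dependence by downward induction. Suppose \eqref{shadow} holds at a level $j>j_{0}$, and let $I\subset[0,t_{*}]$ be a dyadic interval of length $2^{-(j-1)}$ with halves $I_{1}$ and $I_{2}$. At the start of $I_{1}$, the markers $P_{I}$ and $P_{I_{1}}$ are within $2r_{j}$ of each other. By \eqref{good} and \eqref{shadow},
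\begin{align*}
|X[I_{1}]-P_{I}[I_{1}]|\le(1+\eps)r_{j}.
\end{align*}
It follows that, at the start of $I_{2}$, the marker $P_{I}$ is within $3r_{j}$ of $X$ and within $4r_{j}$ of $P_{I_{2}}$. The same bound therefore holds on $I_{2}$. Adding the two bounds gives $|X[I]-P_{I}[I]|\le2(1+\eps)r_{j}\le r_{j-1}$, which proves the claim.

Consequently, $|X[I]|\le2\cdot2^{-j/3}$ for all these intervals. For $t\le t_{*}$, the binary expansion of $t$ divides $[0,t)$ into at most $2^{j_{0}}t$ dyadic intervals of length $2^{-j_{0}}$ and at most one of each smaller dyadic length. Hence
\begin{align*}
|X(t)|\le2\cdot2^{2j_{0}/3}\,t+Ct^{1/3}\le\Theta\,t^{1/3},\qquad\Theta:=C2^{2j_{0}/3}.
\end{align*}
Since $j_{0}$ is large, $\Theta<2^{j_{0}}$, which forces $t_{*}=1$. The constant $\Theta$ is the same for all of the countably many tracers $X_{i}$, and the theorem follows.
\end{proof}

\end{document}
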